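\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ram}{\mathbf{Ram}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
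\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the class number relation for the modular varieties of $\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics subject classification.} Primary 11R58, 11G18.}
\footnotetext{\emph{Key words and phrases.} $\cD$-elliptic sheaf, Hecke correspondence, fixed-point scheme, class number relation.}}

\begin{abstract}
Let $D$ be a central division algebra of prime degree $r$ over a global function field $k$. For $r\neq\operatorname{char}k$, \"Ulkem and Wei computed the intersection numbers of the diagonal with the Hecke correspondences on the modular variety of $\cD$-elliptic sheaves in terms of modified Hurwitz class numbers. We give a short proof of their formula by writing down the fixed-point scheme of the whole correspondence at once. The proof needs no transversality, no inertia groups and no Tamagawa numbers, and it also covers the case $r=\operatorname{char}k$.
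\end{abstract}

\section{Introduction}

For a positive integer $n$ which is not a square, the Hurwitz class numbers satisfy the relation of Kronecker \cite{Kron} and Hurwitz \cite{Hur},
\[
\sum_{t^2<4n}H(4n-t^2)=\sum_{m\mid n}\max(m,n/m).
\]
Both sides count, with multiplicity, the fixed points of the $n$-th Hecke correspondence on the affine $j$-line. Over function fields, relations of this kind were found by Yu \cite{JKY} and Wang--Yu \cite{WgY} for Drinfeld modular curves, and by Guo--Wei \cite{GW} for Drinfeld--Stuhler surfaces. \"Ulkem and Wei \cite{UW} then obtained one in higher rank. The purpose of this paper is to simplify the proof of their theorem.

Let $k$ be a global function field with constant field $\bF_q$, let $\infty$ be a place of $k$, and let $A$ be the ring of functions with no pole outside $\infty$. Let $D$ be a central division algebra of dimension $r^2$ over $k$ which is split at $\infty$, and let $\cD$ be a maximal order. Write $X$ for the coarse moduli scheme of $\cD$-elliptic sheaves over $\bC_\infty$. On $X\times X$ we have the diagonal $\cZ$ and, for each nonzero ideal $\fa$ of $A$, the Hecke cycle $\cZ_\fa$ of Section~\ref{sec:Hecke}.

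\begin{theorem}\label{thm:main}
Let $r$ be a prime number. For every nonzero ideal $\fa$ of $A$,
\[
i(\cZ\cdot\cZ_\fa)=\frac{r}{q-1}\left(\sum_{\vec c}H^D(\vec c)+\sum_cH^D(0)\right),
\]
where:
\begin{itemize}
\item $\vec c=(c_1,\dots,c_r)\in A^r$ is subject to $c_rA=\fa$ and to the condition that $K_{\vec c}:=k[x]/(f_{\vec c})$, with $f_{\vec c}:=x^r+c_1x^{r-1}+\dots+c_r$, is an imaginary field, that is, a field with only one place above $\infty$;
\item $c\in A$ is subject to $c^rA=\fa$;
\item the modified Hurwitz class number $H^D(\vec c)$ and the constant $H^D(0)$ are given in Definition~\ref{def:H}.
\end{itemize}
\end{theorem}

\begin{remark}
For $r\neq\operatorname{char}k$ this is \cite[Theorem~1.1]{UW}. The restriction is needed there because the proof rests on transversality, which can fail for $r=\operatorname{char}k$ (see Remark~\ref{rem:example}). The proof below does not distinguish the two cases.
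\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

As in \cite{UW}, we pass to a smooth covering $Y$ of $X$ and use its uniformization by the Drinfeld space $\Omega$. The proof in \cite{UW} then treats one double coset at a time. It finds the splitting and inertia groups of the resulting cycles (\S\S5--6), proves transversality (\S7), counts the intersection points of each cycle, and reassembles the counts by means of a second auxiliary level (\S8). Two observations replace these steps.

First, we do not break the correspondence into double cosets. Taken as a whole, it is invariant under the covering group of $Y\times Y$ over $X\times X$, so descending to $X$ only requires the degrees of two maps, and any level will do. Its fixed-point scheme is given by the single formula \eqref{eq:F}, with one term for each conjugacy class of $D^*$. The term of an imaginary element is counted directly by a Hurwitz class number.

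Second, we compute fixed points as schemes. If $\gamma\in D$ generates an imaginary field and has minimal polynomial $f$ of degree $r$, then the companion matrix of $f$ shows that the fixed-point scheme of $\gamma$ on $\Omega$ is $\Spec\bC_\infty[x]/(f)$. This has length $r$, and there is no need to know whether it is reduced.

Each central element contributes the Euler--Poincar\'e characteristic of $Y$. Here we quote Kurihara's proportionality theorem, as \cite{UW} does. We evaluate the resulting number of double cosets by Riemann--Roch, in place of the Tamagawa number and local volumes quoted in \cite{UW}. Apart from the uniformization and Kurihara's theorem, we use only standard facts on intersection theory, function fields and central simple algebras. No result of \cite{UW} is used.

\begin{remark}
The individual techniques have well-known precedents. Sorting fixed points by conjugacy classes is the pattern of the Eichler--Selberg trace formula; see Goresky--MacPherson \cite{GM} for locally symmetric spaces, and Strauch \cite[\S2.6]{St} for a non-archimedean count of the same shape. Lemma~\ref{lem:class} is Eichler's local-global count of optimal embeddings \cite{Ei}, which also appears in \cite[Appendix~A]{UW}. Propositions~\ref{prop:proj} (for levels adapted to $\fa$) and~\ref{prop:chi} are proved differently in \cite[\S6, \S8.2]{UW}. Reading a volume off the zeta function of $D$ is classical \cite[\S3.1]{Weil}; our version is close to those of Papikian \cite[\S4]{Pap} for $k$ rational and of Wei--Yu \cite[\S6]{WY} for definite algebras.
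\end{remark}

\subsection{Content}

Sections~\ref{sec:notation} and~\ref{sec:Hecke} contain the definitions. We find the fixed points on $\Omega$ in Section~\ref{sec:fixed}, move the problem from $X$ to $Y$ in Section~\ref{sec:proj}, and solve it on $Y$ in Section~\ref{sec:count}. The terms are added up in Section~\ref{sec:CR}.

\section{Notation}\label{sec:notation}

Let $C$ be the smooth projective curve over $\bF_q$ with function field $k$. For a place $v$ we write $k_v\supset\cO_v$ for the completion and its valuation ring, and put $q_v=q^{\deg v}$. Let $\bA$ and $\bA_f$ be the adeles and the adeles away from $\infty$, and let $\bC_\infty$ be a completed algebraic closure of $k_\infty$. The zeta function $\zeta_k(s)=\prod_v(1-q_v^{-s})^{-1}$ is rational in $t=q^{-s}$, with poles only at $t=1$ and $t=q^{-1}$, and the class number formula reads
\begin{equation}\label{eq:cnf}
\lim_{s\to0}\,(1-q_\infty^{-s})\zeta_k(s)=-\frac{\#\Pic(A)}{q-1}.
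\end{equation}

Throughout, $r$ is prime. The order $\cD$ is a sheaf of maximal $\cO_C$-orders in $D$, with completions $\cD_v\subset D_v$, and $\Nr$ is the reduced norm. For $v$ in a finite set $\Ram$, not containing $\infty$, the algebra $D_v$ is a division algebra. For all other $v$ we identify $\cD_v\subset D_v$ with $M_r(\cO_v)\subset M_r(k_v)$. Each $\gamma\in D\setminus k$ generates a field $k(\gamma)$ of degree $r$, which is the centralizer of $\gamma$ in $D$.

Fix any nonzero proper ideal $\fn$ of $A$ prime to $\Ram$, and put
\begin{gather*}
G=(D\otimes_k\bA_f)^*,\qquad \cD^\infty=\prod_{v\neq\infty}\cD_v,\qquad \cK=(\cD^\infty)^*,\\
U=\{g\in\cK\mid g\equiv1\bmod\fn\},\qquad N=[\cK:U].
\end{gather*}
The subgroup $U$ is normal in $\cK$.

Let $K/k$ be a field extension of degree $r$, possibly inseparable. Then $K_v=K\otimes_kk_v$ is the product of the completions of $K$ above $v$. In particular $K$ is imaginary if and only if $K_\infty$ is a field. For an $A$-order $R$ of $K$ put $R_v=R\otimes_A\cO_v$, $\widehat R=\prod_{v\neq\infty}R_v$, $\widehat K=K\otimes_k\bA_f$, and
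\[
h(R)=\#(K^*\backslash\widehat K^*/\widehat R^*).
\]
For $v\neq\infty$ the local factor $\mu_v(R)$ is defined as follows.
\begin{itemize}
\item If $v\notin\Ram$, it is the number of $K_v^*$-orbits of $\cO_v$-lattices $L\subset K_v$ with $\{x\in K_v\mid xL\subset L\}=R_v$. This number is finite, and is $1$ if $R_v$ is maximal.
\item If $v\in\Ram$, it is the residue degree ($r$ or $1$) of $K_v/k_v$ when $K_v$ is a field and $R_v$ is maximal, and it is $0$ otherwise.
\end{itemize}

\begin{definition}[{\cite[\S9 and Appendix~A]{UW}}]\label{def:H}
For $\vec c$ as in Theorem~\ref{thm:main}, put
\[
H^D(\vec c)=\sum_{R}\frac{h(R)}{[R^*:\bF_q^*]}\prod_{v\neq\infty}\mu_v(R),
\]
where $R$ ranges over the $A$-orders of $K_{\vec c}$ containing $A[x]/(f_{\vec c})$. Put also
\[
H^D(0)=\#\Pic(A)\prod_{i=1}^{r-1}\Bigl(\zeta_k(-i)\prod_{v\in\Ram\cup\{\infty\}}(1-q_v^i)\Bigr).
\]
\end{definition}

\section{Modular varieties and Hecke correspondences}\label{sec:Hecke}

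Let $\Omega$ be the rigid space obtained from $\bP^{r-1}_{\bC_\infty}$ by removing the $k_\infty$-rational hyperplanes. The group $D^*\subset\GL_r(k_\infty)$ acts on it. The following theorem is all that we need to know about $\cD$-elliptic sheaves.

\begin{theorem}[{\cite[\S\S4--7]{LRS}, \cite[4.4.11]{BS}}]\label{thm:unif}
Let $V$ be $\cK\cap g^{-1}\cK g$ or $U\cap g^{-1}Ug$, with $g\in G$. The coarse moduli scheme $X_V$ over $\bC_\infty$ of $\cD$-elliptic sheaves of level $V$, taken up to shift of the index, is projective of pure dimension $r-1$. Compatibly with the Hecke maps,
\[
X_V^{\rm an}=D^*\backslash(\Omega\times G/V)=\coprod_{b\in D^*\backslash G/V}(D^*\cap bVb^{-1})\backslash\Omega .
\]
The union is finite, and each $D^*\cap bVb^{-1}$ is discrete in $\GL_r(k_\infty)$, with discrete cocompact image in $\PGL_r(k_\infty)$.
\end{theorem}

The quotient map from $\Omega\times G/V$ is \'etale at every point whose stabilizer in $D^*$ is central. By rigid GAGA we identify projective schemes with their analytifications. Put $X=X_\cK$ and $Y=X_U$. Let
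\[
\cH=\{g\in G\cap\cD^\infty\mid \ord_v\Nr(g_v)=\ord_v\fa\text{ for all }v\neq\infty\},
\]
so that $\cK\cH\cK=\cH$. By definition, $\cZ_\fa$ is the sum over $g\in\cK\backslash\cH/\cK$ of the push-forwards of the fundamental cycles under the maps
\[
X_{\cK\cap g^{-1}\cK g}\longrightarrow X\times X,\qquad[z,b]\longmapsto([z,b],[z,bg^{-1}]).
\]

We rewrite this without double cosets. For $V=\cK$ or $U$, put
\[
P_V=\{(aV,bV)\in(G/V)^2\mid b^{-1}a\in\cH\},\qquad T_V=D^*\backslash(\Omega\times P_V),
\]
and let $\pi_V\colon T_V\to X_V\times X_V$ send $[z,a,b]$ to $([z,a],[z,b])$. The $G$-orbits on $P_V$ are represented by the pairs $(V,g^{-1}V)$, with $g$ in the finite set $V\backslash\cH/V$. Hence $T_V=\coprod_gX_{V\cap g^{-1}Vg}$ is projective, and
\[
\cZ_\fa=\pi_{\cK,*}[T_\cK].
\]
On $Y\times Y$ we consider the diagonal $\Delta$ and the cycle $W:=\pi_{U,*}[T_U]$.

\section{Fixed points on the Drinfeld space}\label{sec:fixed}

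For $\gamma\in D^*$, let $\Omega^\gamma$ be its fixed-point scheme on $\Omega$.

\begin{lemma}\label{lem:fixed}
Let $\gamma\in D\setminus k$ have minimal polynomial $f$. If $k(\gamma)$ is imaginary, then $\Omega^\gamma\cong\Spec\bC_\infty[x]/(f)$, a scheme of length $r$. Otherwise $\Omega^\gamma$ is empty.
\end{lemma}

\begin{proof}
The polynomial $f=x^r+c_1x^{r-1}+\dots+c_r$ is also the minimal polynomial of $\gamma$ in $D\otimes_kk_\infty=M_r(k_\infty)$. So after a $k_\infty$-linear change of coordinates, which preserves $\Omega$, we have
\[
\gamma(z_0,\dots,z_{r-1})=(z_1,\dots,z_{r-1},\,-c_rz_0-\dots-c_1z_{r-1}).
\]
The space $\Omega$ lies in the affine chart $z_0=1$. In this chart the fixed-point scheme is defined by $\gamma z=xz$ with $x=z_1$, that is, by the equations $z_j=x^j$ and $f(x)=0$. For a root $\xi$ of $f$, the point $(1,\xi,\dots,\xi^{r-1})$ lies in $\Omega$ exactly when its coordinates are linearly independent over $k_\infty$. This holds for every root if $f$ is irreducible over $k_\infty$, and for no root otherwise.
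\end{proof}

\begin{lemma}\label{lem:free}
For $b\in G$, the group $\Gamma_b:=D^*\cap bUb^{-1}$ is torsion-free, and $\Gamma_b\cap K^*=1$ if $K$ is $k$ or an imaginary subfield of $D$. The group $D^*$ acts freely on $\Omega\times G/U$ and on $\Omega\times P_U$, so $Y$ and $T_U$ are smooth.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma_b$ has finite order, then $\gamma-1$ lies in the finite field $\bF_q[\gamma]$, so it is zero or a root of unity. It also lies in the proper ideal of $b\cD^\infty b^{-1}$ generated by $\fn$. Hence $\gamma=1$. If $\gamma\in\Gamma_b\cap K^*$, then $\gamma^{\pm1}$ are integral over $A$, so the divisor of $\gamma$ is supported at the one place of $K$ above $\infty$. Thus $\gamma$ is a constant and has finite order. Freeness now follows from Lemma~\ref{lem:fixed}.
\end{proof}

\section{Projection formula}\label{sec:proj}

Since $X$ may be singular, $i(\cZ\cdot\cZ_\fa)$ is understood as an intersection number on a finite quotient (Briney \cite{Br}; see also \cite[Example~8.3.12]{Ful}). We recall the definition. Let a finite group $\fg$ act on a smooth projective scheme $M$, freely on a dense open set, and let $\theta\colon M\to M/\fg$ be the quotient map. For a cycle $B$ on $M/\fg$, let $\theta^*B$ be the unique $\fg$-invariant cycle with $\theta_*\theta^*B=\#\fg\cdot B$. Then $i(B_1\cdot B_2)=i(\theta^*B_1\cdot\theta^*B_2)/\#\fg$. As $\theta^*\theta_*=\sum_{\sigma\in\fg}\sigma_*$, cycles $W_1,W_2$ of complementary dimensions on $M$ satisfy
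\begin{equation}\label{eq:quot}
i(\theta_*W_1\cdot\theta_*W_2)=\#\fg\cdot i(W_1\cdot W_2)\qquad\text{if $W_2$ is $\fg$-invariant.}
\end{equation}

\begin{proposition}\label{prop:proj}
We have $i(\cZ\cdot\cZ_\fa)=i(\Delta\cdot W)/N$.
\end{proposition}

\begin{proof}
Put $d=N/(q-1)$. The maps $G/U\to G/\cK$ and $P_U\to P_\cK$ have fibres of size $N$ and $N^2$. Since $D$ is countable and $\Omega$ is not, Lemma~\ref{lem:fixed} gives a point $z\in\Omega$ fixed by no element of $D\setminus k$. For $p$ in $G/\cK$ or $P_\cK$, the stabilizer of $(z,p)$ in $D^*$ is then $k^*\cap\cK=\bF_q^*$, which acts freely on the fibre above $p$. So the maps $Y\to X$ and $T_U\to T_\cK$ are \'etale above the points $[z,p]$, with fibres of size $d$ and $Nd$ respectively. Every component of the target contains such a point, so $d$ and $Nd$ are the degrees.

Thus $\theta\colon Y\times Y\to X\times X$ is the quotient by a generically free action of the group $\fg=(\cK/\bF_q^*U)^2$ of order $d^2$, and
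\[
\theta_*\Delta=d\,\cZ,\qquad\theta_*W=Nd\,\cZ_\fa .
\]
The cycle $W$ is $\fg$-invariant, because right multiplication by $\cK\times\cK$ preserves $P_U$. Now \eqref{eq:quot} reads $Nd^2\,i(\cZ\cdot\cZ_\fa)=d^2\,i(\Delta\cdot W)$.
\end{proof}

\section{Counting the fixed points of the Hecke correspondence}\label{sec:count}

For a smooth projective scheme $M$, let $\chi(M)$ be the degree of the top Chern class of its tangent bundle. This is the self-intersection number of the diagonal in $M\times M$ \cite[Example~8.1.12]{Ful}. For $\gamma\in D^*$ put
\[
E(\gamma)=\{b\in G\mid b^{-1}\gamma b\in\cH\}.
\]

\begin{proposition}\label{prop:trace}
We have
\[
i(\Delta\cdot W)=r\sum_{[\gamma]}\#\bigl(k(\gamma)^*\backslash E(\gamma)/U\bigr)+\#\{c\in A\mid c^rA=\fa\}\cdot\chi(Y),
\]
where the sum is over the conjugacy classes of $\gamma\in D\setminus k$ with $k(\gamma)$ imaginary.
\end{proposition}

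\begin{proof}
Let $F=\pi_U^{-1}(\Delta)$, a closed subscheme of $T_U$. By Lemma~\ref{lem:free}, the map $\Omega\times G/U\to Y$ is an \'etale Galois covering with group $D^*$. The inverse image of $\Delta$ in $(\Omega\times G/U)^2$ is therefore the disjoint union of the graphs $\{(\gamma y,y)\}$ for $\gamma\in D^*$. On $\Omega\times P_U$, the graph of $\gamma$ imposes on $(z,aU,bU)$ the equations $\gamma z=z$ and $aU=\gamma bU$. So the scheme-theoretic inverse image of $F$ in $\Omega\times P_U$ is $\coprod_{\gamma\in D^*}\Omega^\gamma\times E(\gamma)/U$. An element $\delta\in D^*$ carries the piece of $\gamma$ to that of $\delta\gamma\delta^{-1}$. Dividing by $D^*$, we get
\begin{equation}\label{eq:F}
F=\coprod_{[\gamma]}D_\gamma^*\backslash\bigl(\Omega^\gamma\times E(\gamma)/U\bigr),
\end{equation}
where $[\gamma]$ now ranges over all conjugacy classes of $D^*$ and $D_\gamma^*$ is the centralizer.

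For $\gamma=c\in k^*$, the set $E(c)$ is $G$ if $c^rA=\fa$ (which forces $c\in A$), and is empty otherwise. In the first case the term of $c$ is a union of components of $T_U$ which $\pi_U$ maps isomorphically onto $\Delta$. It contributes $\chi(Y)$ to $i(\Delta\cdot W)$.

Let $T'$ be the union of the remaining components of $T_U$, so that $F\cap T'$ consists of the non-central terms of \eqref{eq:F}. By Lemmas~\ref{lem:fixed} and~\ref{lem:free}, such a term is empty unless $k(\gamma)$ is imaginary, and then it is a disjoint union of $\#(k(\gamma)^*\backslash E(\gamma)/U)$ copies of a scheme of length $r$. In particular the projective scheme $F\cap T'$ is finite. It is locally cut out by $r-1$ equations in the smooth scheme $T'$ of dimension $r-1$, so its intersection multiplicities are its local lengths \cite[Proposition~7.1]{Ful}. By the projection formula, $i(\Delta\cdot\pi_{U,*}[T'])$ is the length of $F\cap T'$.
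\end{proof}

\subsection{The imaginary terms}

\begin{lemma}\label{lem:class}
If $\gamma\in D$ has minimal polynomial $f_{\vec c}$, with $\vec c$ as in Theorem~\ref{thm:main}, then
\[
\#\bigl(k(\gamma)^*\backslash E(\gamma)/U\bigr)=\frac{N}{q-1}\,H^D(\vec c).
\]
\end{lemma}

\begin{proof}
Write $K=k(\gamma)$. Since $\Nr(\gamma)A=\fa$, an element $b\in G$ lies in $E(\gamma)$ exactly when the order $K\cap b\cD^\infty b^{-1}$ contains $A[\gamma]$. For an order $R\supset A[\gamma]$, let $E_R$ be the set of $b$ for which this order is $R$. Equivalently, each $b_v$ lies in
\[
E_{R,v}=\{b_v\in D_v^*\mid K_v\cap b_v\cD_vb_v^{-1}=R_v\}.
\]
The set $K_v^*\backslash E_{R,v}/\cD_v^*$ has $\mu_v(R)$ elements. For $v\notin\Ram$ this is seen by attaching to $b_v$ the lattice $b_v\cO_v^r$ in the free rank-one $K_v$-module $k_v^r$. For $v\in\Ram$, the ring $\cD_v$ consists of all integral elements of $D_v$. So $E_{R,v}$ is $D_v^*$ or empty according as $R_v$ is maximal or not, and $\ord_v\circ\Nr$ identifies $K_v^*\backslash D_v^*/\cD_v^*$ with $\bZ$ modulo the residue degree of $K_v/k_v$.

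For almost all $v$ the only local class is that of $1$, so we have surjections
\[
K^*\backslash E_R/U\longrightarrow K^*\backslash E_R/\cK\longrightarrow\widehat K^*\backslash E_R/\cK=\prod_{v\neq\infty}K_v^*\backslash E_{R,v}/\cD_v^* .
\]
For $b\in E_R$, the stabilizer of $b\cK$ is $\widehat R^*$ in $\widehat K^*$ and $R^*$ in $K^*$. Hence each fibre of the second map has $h(R)$ elements. Each fibre $R^*\backslash b\cK/U$ of the first has $N/\#R^*$ elements, as $R^*$ acts freely by Lemma~\ref{lem:free}. Summing over $R$ gives the lemma.
\end{proof}

\subsection{Self-intersection of the diagonal}

Kurihara's proportionality theorem gives $\chi(\Gamma\backslash\Omega)=\chi(\bP^{r-1})\chi(\Gamma)$. With Serre's value of the Euler characteristic $\chi(\Gamma)$, it takes the following form.

\begin{theorem}[{\cite[Theorem~2.2.8]{Ku}, \cite[Th\'eor\`eme~7]{Se}}]\label{thm:Ku}
For a torsion-free discrete cocompact subgroup $\Gamma$ of $\PGL_r(k_\infty)$,
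\[
\chi(\Gamma\backslash\Omega)=\#\bigl(\Gamma\backslash\PGL_r(k_\infty)/\PGL_r(\cO_\infty)\bigr)\cdot\prod_{i=1}^{r-1}(1-q_\infty^i).
\]
\end{theorem}

\begin{proposition}\label{prop:chi}
We have $\chi(Y)=\dfrac{rN}{q-1}\,H^D(0)$.
\end{proposition}

\begin{proof}
Put $D^*(\bA)=G\times D_\infty^*$, $U'=U\times\cD_\infty^*$ and $\widehat\cD=\cD^\infty\times\cD_\infty$. For $g\in D^*(\bA)$ put $\deg g=\sum_v\deg v\cdot\ord_v\Nr(g_v)$, and let $\nu_n$ be the number of double cosets $D^*gU'$ of degree $n$. A uniformizer $\varpi$ of $k_\infty$ is central of degree $m=r\deg\infty$. So $\nu_{n+m}=\nu_n$, and $\nu:=\nu_0+\dots+\nu_{m-1}$ is the size of the finite set
\[
D^*\backslash D^*(\bA)/U'\varpi^{\bZ}=\coprod_{b\in D^*\backslash G/U}\Gamma_b\backslash\PGL_r(k_\infty)/\PGL_r(\cO_\infty).
\]
By Lemma~\ref{lem:free}, Theorem~\ref{thm:Ku} applies to each $\Gamma_b$, and gives
\begin{equation}\label{eq:chi}
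\chi(Y)=\nu\prod_{i=1}^{r-1}(1-q_\infty^i).
\end{equation}
To find $\nu$, we compute in two ways the number $a_n$ of cosets $gU'\subset\widehat\cD$ of degree $n$.

Locally, the cosets $g_v\cD_v^*\subset\cD_v$ correspond to the sublattices of $\cO_v^r$ if $v\notin\Ram$, and to the powers of the maximal ideal of $\cD_v$ if $v\in\Ram$. The sum of $q_v^{-s\ord_v\Nr(g_v)}$ over them is $\prod_{i=0}^{r-1}(1-q_v^{i-s})^{-1}$ in the first case, by the Hermite normal form, and $(1-q_v^{-s})^{-1}$ in the second. With $t=q^{-s}$ we obtain
\begin{equation}\label{eq:euler}
\sum_{n\geq0}a_nt^n=N\zeta_k(s)\prod_{i=1}^{r-1}\Bigl(\zeta_k(s-i)\prod_{v\in\Ram}(1-q_v^{i-s})\Bigr).
\end{equation}

Globally, $D^*$ acts freely on $D^*(\bA)/U'$, since each stabilizer is a finite subgroup of some $\Gamma_b$. As $D$ is a division algebra, the cosets $\delta gU'\subset\widehat\cD$ in a given double coset $D^*gU'$ therefore correspond bijectively to the nonzero elements $\delta\in D\cap\widehat\cD g^{-1}$. These are the nonzero global sections of the vector bundle $\cL_g$ on $C$ with generic fibre $D$ and completed stalks $\cD_vg_v^{-1}$. It has degree $\deg\cD+r\deg g$, and $\cL_{g\varpi}=\cL_g(\infty)$. Up to isomorphism and twists at $\infty$ there are at most $\nu$ such bundles, so $H^1(C,\cL_g)=0$ once $\deg g$ is large. By Riemann--Roch, with $e=h^0(C,\cD)-h^1(C,\cD)$,
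\[
a_n=\nu_n\,(q^{rn+e}-1)\qquad\text{for all large }n.
\]
Putting $Q(t)=\sum_{n=0}^{m-1}\nu_nt^n$, we get
\begin{equation}\label{eq:RR}
\sum_{n\geq0}a_nt^n=\frac{q^eQ(q^rt)}{1-(q^rt)^m}-\frac{Q(t)}{1-t^m}+(\text{a polynomial in }t).
\end{equation}

Multiply \eqref{eq:euler} and \eqref{eq:RR} by $1-t^m=1-q_\infty^{-rs}$, and evaluate these rational functions at $t=1$. Using \eqref{eq:cnf} and $Q(1)=\nu$, we find
\[
\nu=\frac{rN\,\#\Pic(A)}{q-1}\prod_{i=1}^{r-1}\Bigl(\zeta_k(-i)\prod_{v\in\Ram}(1-q_v^{i})\Bigr).
\]
Together with \eqref{eq:chi}, this is the assertion.
\end{proof}

\section{Class number relation}\label{sec:CR}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a class $[\gamma]$ in the sum of Proposition~\ref{prop:trace} with $E(\gamma)\neq\emptyset$. Then $\gamma$ is integral over $A$ and $\Nr(\gamma)A=\fa$, so its minimal polynomial is $f_{\vec c}$ for one of the vectors $\vec c$ in the theorem. By the Skolem--Noether theorem, $\vec c$ determines $[\gamma]$.

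Conversely, suppose that $H^D(\vec c)\neq0$. Then $K_{\vec c}\otimes_kk_v$ is a field of degree $r$ over $k_v$ for every $v\in\Ram$, and so it splits $D_v$. By the Albert--Brauer--Hasse--Noether theorem $K_{\vec c}$ splits $D$, and, having degree $r$, it embeds in $D$ (see \cite[\S\S28, 31, 32]{Re}). Thus $\vec c$ comes from a class $[\gamma]$.

Proposition~\ref{prop:trace}, Lemma~\ref{lem:class} and Proposition~\ref{prop:chi} now give
\[
i(\Delta\cdot W)=\frac{rN}{q-1}\left(\sum_{\vec c}H^D(\vec c)+\sum_cH^D(0)\right),
\]
and Proposition~\ref{prop:proj} completes the proof.
\end{proof}

\begin{remark}\label{rem:example}
Inseparable terms do occur when $r=\operatorname{char}k$. Take $r=2$, $A=\bF_2[u]$, $\Ram=\{(u),(u+1)\}$ and $\fa=(u)$. The polynomials $f_{\vec c}$ are $x^2+x+u$ and $x^2+u$. The first splits at $(u)$, so $H^D(\vec c)=0$. The second defines the maximal order $\bF_2[\sqrt u]$, has $H^D(\vec c)=1$, and gives a non-reduced fixed-point scheme in Lemma~\ref{lem:fixed}. The theorem yields $i(\cZ\cdot\cZ_\fa)=2$. This is the expected value, since here $X\cong\bP^1$ by the genus formula of \cite{Pap2} and $\cZ_\fa$ is the graph of an automorphism.
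\end{remark}

\end{document}
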